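\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sg}{\mathsf{g}}

\title{Special Lagrangian Submanifolds and Torus Collapse on K3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a family of $K3$ surfaces collapse to an affine two-sphere with singularities. We prove that a connected balanced graph on the sphere is a limit of special Lagrangian cycles, provided it meets the singular set only in ends of weight one at nodal points. The genus, the valences and the interior weights are arbitrary. Irreducible graphs lift to embedded special Lagrangian surfaces whose genus is read off from the graph. Balancing is also necessary, and an example shows that the theorem fails for ends of weight two. The ambient metrics need not come from a gluing construction.
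\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
When Calabi--Yau metrics collapse, their calibrated submanifolds are expected to collapse as well and to leave weighted graphs on the limit space. The reconstruction problem asks which graphs arise in this way. It has its roots in the SYZ picture of mirror symmetry \cite{SYZ,KS}.

A collapsed limit of $K3$ surfaces has dimension one, two or three \cite{SZ}. Picard and Trinca \cite{PT} studied Foscolo's three-dimensional collapse \cite{Foscolo} and lifted segments and closed lines to special Lagrangian spheres and tori. They observed that graphs cannot branch in that setting, and they left the other two dimensions open. This paper deals with dimension two, which is the large complex structure limit of mirror symmetry \cite{GW}. Here graphs do branch, as the flat model shows.

\begin{ex}\label{ex-flat}
On $\C\times\C/\Z[i]$, with coordinates $z=s+it$ and $w=\theta_1+i\theta_2$, let
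\[
\omega_\epsilon=\tfrac i2\,(dz\wedge d\bar z+\epsilon^2\,dw\wedge d\bar w),\qquad \Omega_\epsilon=\epsilon\,dz\wedge dw .
\]
The surface
\[
1+e^{2\pi(s/\epsilon+i\theta_1)}+e^{2\pi(-t/\epsilon+i\theta_2)}=0
\]
is a special Lagrangian pair of pants. As $\epsilon\to0$ its projection to the $z$-plane converges to the corner locus of $\max(0,s,-t)$, a graph with one trivalent vertex.
\end{ex}

On $K3$ there are no such formulas. The metric is not explicit, the base has singular points, and a graph may have many loops. We show that nevertheless every balanced graph with simple ends lifts.

\subsection{Main result}
The base is $B=\mathbb P^1$, together with a finite set $\Delta$ and a local system $\Lambda$ of rank two lattices of holomorphic $1$-forms on $B_0=B\setminus\Delta$. For an elliptic $K3$ surface, $\Lambda$ is obtained by integrating the holomorphic $2$-form over $1$-cycles in the fibres. The functions $\Im\int\lambda$, for $\lambda\in\Lambda$, define an integral affine structure on $B_0$. A point $p\in\Delta$ is \emph{nodal} if, in some holomorphic coordinate $z$ centred at $p$,
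\begin{equation}\label{nodal}
\Lambda=\Z\,dz+\Z\,\tau\,dz,\qquad \tau=\frac1{2\pi i}\log z+\text{holomorphic}.
\end{equation}
This is the case of a fibre of type $I_1$. A generic elliptic $K3$ surface has $24$ nodal points and no other singular points.

\begin{defn}
A \emph{tropical curve} is a closed, locally finite graph $\Gamma\subseteq B_0$ whose oriented edges $e$ carry nonzero sections $\lambda_e$ of $\Lambda$, called \emph{charges}, such that:
\begin{enumerate}
\item $\lambda_e$ is real and positive along $e$, and changes sign with the orientation of $e$;
\item the outgoing charges at each vertex add up to zero;
\item the measure $\mu_\Gamma$ on $B$ obtained by integrating $\lambda_e$ along the edges has finite total mass $M(\Gamma)$.
\end{enumerate}
It is \emph{admissible} if its closure $\overline\Gamma$ is a nonempty connected finite graph, and every point of $\overline\Gamma\cap\Delta$ is a nodal point at which a single edge ends, with charge $\pm dz$. It is \emph{irreducible} if it is not a sum of two nonempty tropical curves.
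\end{defn}

By (1) the edges are affine line segments, and (2) is the balancing condition. The \emph{weight} $w_e$ of an edge is the divisibility of $\lambda_e$ in $\Lambda$. Bivalent vertices in $B_0$ are erased. At each remaining vertex $v\in B_0$ the outgoing charges are the sides of a convex lattice polygon $P_v$. Let $i(P_v)$ be its number of interior lattice points. The \emph{genus} of an admissible curve is
\[
\sg(\Gamma)=b_1(\overline\Gamma)+\sum_e(w_e-1)+\sum_v i(P_v).
\]

The ambient spaces are $K3$ surfaces $(X_\epsilon,g_\epsilon,\omega_\epsilon,\Omega_\epsilon)$ with maps $\pi_\epsilon:X_\epsilon\to B$ whose fibres over $B_0$ are tori of size $\epsilon$. The precise notion of \emph{collapse to $B$} is Definition \ref{def-collapse}. It involves only $C^0$ estimates over compact subsets of $B_0$, and it covers:
\begin{itemize}
\item the Ricci-flat metrics with shrinking fibres on any elliptic $K3$ surface, with any singular fibres (Proposition \ref{prop-elliptic});
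\item after passing to a subsequence, every sequence of hyperk\"ahler $K3$ surfaces whose Gromov--Hausdorff limit is two-dimensional and is not a flat $\mathbb T^2/\Z_2$ (Proposition \ref{prop-general}).
\end{itemize}
As in \cite{PT}, a \emph{realignment} is a change of $(\omega_\epsilon,\Omega_\epsilon)$ by hyperk\"ahler rotations which tend to the identity. It does not change the metrics. For a surface $L\subseteq X_\epsilon$, let $\mu(L)$ be $\epsilon^{-1}$ times the push-forward of its area measure to $B$. We write $L_\epsilon\to\Gamma$ if
\[
\mu(L_\epsilon)\to\mu_\Gamma\ \text{ weakly},\qquad \pi_\epsilon(L_\epsilon)\to\overline\Gamma\ \text{ in Hausdorff distance}.
\]

\begin{thm}\label{mainthm}
Suppose $X_\epsilon$ collapses to $B$, and let $\Gamma$ be an admissible tropical curve. After a realignment, the following hold for small $\epsilon$.
\begin{enumerate}
\item There are special Lagrangian cycles $L_\epsilon\subseteq X_\epsilon$ with $L_\epsilon\to\Gamma$.
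\item If $\Gamma$ is irreducible, then $L_\epsilon$ can be chosen to be a connected embedded special Lagrangian surface of genus $\sg(\Gamma)$.
\end{enumerate}
\end{thm}

Part (2) applies, for instance, to every admissible trivalent graph with weights one. In the basic case of an elliptic surface with a section no realignment is needed; see Remark \ref{rk-aligned}. The next result is the converse.

\begin{thm}\label{thm-limit}
Suppose $X_\epsilon$ collapses to $B$, and let $L_\epsilon$ be special Lagrangian cycles of area $O(\epsilon)$. Along a subsequence there is a tropical curve $\Gamma$, possibly empty, such that $\mu(L_\epsilon)\to\mu_\Gamma$ on $B_0$. The sets $\pi_\epsilon(L_\epsilon)$ converge to $\Gamma$ locally on $B_0$.
\end{thm}

Thus, among connected weighted graphs with simple ends at nodal points, the limits of special Lagrangians are exactly the balanced ones. The restriction on the ends cannot be dropped.

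\begin{thm}\label{thm-counter}
There is an elliptic $K3$ surface with $24$ nodal fibres whose base contains an irreducible trivalent tropical tree with the following properties. It ends at four nodal points, with weights $1,1,2,2$. It is not a limit of special Lagrangian cycles for any of the metrics of Proposition \ref{prop-elliptic} and any realignment.
\end{thm}

\begin{rk}
We do not determine which graphs with heavier ends, or with other vertices in $\Delta$, can be lifted. We also do not study the intrinsic metrics of the surfaces $L_\epsilon$, or collapse to an interval.
\end{rk}

\subsection{Related works}
Special Lagrangians over graphs have so far been built by gluing. Besides \cite{PT}, Chiu--Lin \cite{CL} lift paths and loops in $K3$-fibred threefolds. Chiu--Li--Lin \cite{CLL} lift locally planar tropical curves in the flat space $T^*T^n$, and they propose the case of compact Calabi--Yau manifolds as an open direction. Theorem \ref{mainthm} carries this out in complex dimension two. Lagrangian lifts without the special condition are constructed in \cite{Mik19,Hicks}. On $K3$ surfaces, Lin \cite{Lin} matches counts of holomorphic and tropical discs, and Nishinou \cite{Nishinou} constructs curves by algebraic degeneration. Theorem \ref{thm-limit} is a two-dimensional variant of a compactness theorem of Y.~Li \cite{Li} for semi-flat fibrations. We give a direct proof because we need weaker hypotheses on the metric.

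In physics our graphs are known as string junctions. The self-intersection formula of Section \ref{sec-class}, and its use as a selection rule, are due to Mikhailov--Nekrasov--Sethi \cite{MNS}, DeWolfe--Hauer--Iqbal--Zwiebach \cite{DHIZ} and Iqbal \cite{Iqbal}. Theorem \ref{thm-counter} is a rigorous instance of that rule. It is also well known that Riemann--Roch produces a special Lagrangian cycle in a given homology class; see \cite{CL}. The difficulty is that a class of genus $\sg$ contains a $\sg$-dimensional family of graphs, and Riemann--Roch does not say which of them occur.

We resolve this by interpolation instead of gluing. Fixing a tropical curve by point conditions is an idea of Mikhalkin \cite{Mik05}. Our uniqueness argument is related to Luo's rank-determining sets on metric graphs \cite{Luo}, and the order function of Section \ref{sec-limits} adapts the order map of an amoeba \cite{FPT}.

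\subsection{Organization}
\textbf{Sections \ref{sec-hk} and \ref{sec-collapse}} collect facts about $K3$ surfaces and describe the collapsing families.

\textbf{Section \ref{sec-tropical}} takes place on the base. After a small refinement, an admissible curve of genus $\sg$ divides $B$ into $\sg+1$ faces. A maximum principle shows that it is the only curve in its equivalence class through $\sg$ suitable points.

\textbf{Section \ref{sec-limits}} proves Theorem \ref{thm-limit}.

\textbf{Section \ref{sec-construction}} proves Theorem \ref{mainthm}. The graph determines a homology class of square $2\sg-2$, so Riemann--Roch gives a special Lagrangian through any $\sg$ points. We place these over the points found in Section \ref{sec-tropical}, which forces the limit to be the given graph.

\textbf{Section \ref{sec-examples}} gives examples and proves Theorem \ref{thm-counter}.

\section{Hyperk\"ahler four-manifolds}\label{sec-hk}

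A Calabi--Yau structure $(g,\omega,\Omega)$ on a $K3$ surface $X$ is normalized so that $(\Re\Omega,\Im\Omega,\omega)$ is a hyperk\"ahler triple. Hyperk\"ahler rotation is the action of $SO(3)$ on this triple. On an orthonormal pair of tangent vectors,
\begin{equation}\label{pythagoras}
\omega(e_1,e_2)^2+|\Omega(e_1,e_2)|^2=1 .
\end{equation}

Let $J$ be the complex structure with K\"ahler form $\Re\Omega$. A surface is special Lagrangian of phase zero exactly when it is $J$-holomorphic. By a \emph{special Lagrangian cycle} we mean an effective divisor on $(X,J)$. On such a cycle $\omega$ restricts to zero and $\Omega$ restricts to the area form. In particular the cycle minimizes area in its homology class.

\begin{lem}\label{lem-RR}
Let $\sg\ge0$.
\begin{enumerate}
\item Suppose $\gamma\in H_2(X,\Z)$ satisfies $\gamma^2=2\sg-2$, $\omega\cdot\gamma=\Im\Omega\cdot\gamma=0$ and $\Re\Omega\cdot\gamma>0$. Then any $\sg$ points of $X$ lie on a special Lagrangian cycle of class $\gamma$.
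\item If $C$ is an irreducible curve on $(X,J)$, then $C^2\ge-2$ and $\dim|C|=\frac12C^2+1$. The general member of $|C|$ is smooth and connected, of genus $\frac12C^2+1$.
\item If $\sg$ points of $X$ are very general, then every effective divisor $D$ through all of them has $\dim|D|\ge\sg$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), $\gamma$ has type $(1,1)$ for $J$, so it is the class of a line bundle of positive degree. The dual bundle has no sections, and Riemann--Roch gives $h^0\ge\frac12\gamma^2+2=\sg+1$.

The first two claims in (2) follow from adjunction and Riemann--Roch. If $C^2=-2$ then $C$ is a smooth rational curve. Otherwise $|C|$ has no base points: this is clear if $C^2=0$, and if $C^2>0$ then $(X,J)$ is projective and it is a theorem of Saint-Donat \cite{SD}. Bertini's theorem now applies.

For (3), there are countably many complete linear systems. For each one of dimension less than $\sg$, the $\sg$-tuples lying on one of its members form a proper analytic subset of $X^{\sg}$.
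\end{proof}

\section{Collapsing K3 surfaces}\label{sec-collapse}

\subsection{Definition}
We impose one condition on the base $(B,\Delta,\Lambda)$. Let $z$ be a holomorphic coordinate centred at a point of $\Delta$, and let $r=|z|$. On each small sector we require a basis $\lambda_1,\lambda_2$ of $\Lambda\otimes\R$ such that
\begin{equation}\label{growth}
\Big|\frac{m_1\lambda_1+m_2\lambda_2}{dz}\Big|\asymp|m_1|\,\rho_1(r)+|m_2|\,\rho_2(r),\qquad m_1,m_2\in\R .
\end{equation}
Here each $\rho_k$ is $r^{\beta-1}$ or $r^{\beta-1}\log(1/r)$, with $0<\beta\le1$. This holds for every Kodaira fibre of an elliptic $K3$ surface; see \cite[Table 1]{Hein}. Fix a round metric $g_B$ on $B$.

\begin{defn}\label{def-collapse}
A family $(X_\epsilon,g_\epsilon,\omega_\epsilon,\Omega_\epsilon)$ of $K3$ surfaces with continuous maps $\pi_\epsilon:X_\epsilon\to B$ \emph{collapses to $B$} if the following holds. Each point of $B_0$ has a disc neighbourhood $U$, with a basis $\lambda_1,\lambda_2$ of $\Lambda|_U$, such that for small $\epsilon$ there are smooth trivializations
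\[
(\pi_\epsilon,\theta_1,\theta_2):\pi_\epsilon^{-1}(U)\xrightarrow{\ \cong\ }U\times\R^2/\Z^2
\]
in which, with $C$ independent of $\epsilon$,
\begin{gather}
C^{-1}g_\epsilon\le g_B+\epsilon^2(d\theta_1^2+d\theta_2^2)\le Cg_\epsilon,\label{C1}\\
\sup\big|\Omega_\epsilon-\epsilon(\lambda_1\wedge d\theta_1+\lambda_2\wedge d\theta_2)\big|_{g_\epsilon}\to0 .\label{C2}
\end{gather}
Sending the $\theta_k$-circle to $\lambda_k$ identifies the first homology of the fibres with $\Lambda$. These identifications are required to agree on overlaps.
\end{defn}

A realignment of a collapsing family is again a collapsing family. Let $f$ be the class of a fibre over $B_0$. By \eqref{C2}, the restriction of $\Omega_\epsilon$ to a fibre is $o(1)$ times the area form. Hence \eqref{pythagoras} and \eqref{C1} give
\begin{equation}\label{fibre}
\Omega_\epsilon\cdot f=o(\epsilon^2),\qquad|\omega_\epsilon\cdot f|\asymp\epsilon^2 .
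\end{equation}

\subsection{Elliptic surfaces}

\begin{prop}\label{prop-elliptic}
Let $\pi:X\to B$ be an elliptic $K3$ surface with holomorphic $2$-form $\Omega$ and period lattice $\Lambda$. Let $\omega_X$ and $\omega_B$ be K\"ahler forms, and let $\omega_\epsilon$ be the Ricci-flat K\"ahler form in the class $[\pi^*\omega_B+\epsilon^2\omega_X]$. Scale $\omega_B$ so that the normalized holomorphic form is $\Omega_\epsilon=c_\epsilon\epsilon\,\Omega$ with $c_\epsilon>0$ and $c_\epsilon\to1$. Then this family collapses to $B$.
\end{prop}

\begin{proof}
A holomorphic section over $U$ identifies $\pi^{-1}(U)$ with $T^*U/\Lambda$, and $\Omega$ with $\sum\lambda_k\wedge d\theta_k$. Over compact subsets of $B_0$, the form $\omega_\epsilon$ is uniformly equivalent to $\pi^*\omega_B+\epsilon^2\omega_X$, by \cite[Lemma 4.1]{GTZ}; see also \cite{HT}. This is \eqref{C1}, and \eqref{C2} follows.
\end{proof}

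Other phases are covered by replacing $\Omega$ with $e^{-i\vartheta}\Omega$, which rotates $\Lambda$.

\subsection{General sequences}
This subsection is not used in the proofs of the main theorems. Suppose hyperk\"ahler $K3$ surfaces $X_j$ of unit diameter converge to a two-dimensional space $X_\infty$. We quote the following from Sun--Zhang \cite{SZ}; see also \cite{Ouyang} and \cite[\S4]{OT}.
\begin{enumerate}
\item[(a)] $X_\infty$ is $\mathbb P^1$ with a special K\"ahler metric which is smooth outside a finite set $\Delta$. Near each point of $\Delta$ the special K\"ahler structure is one of the standard conical or logarithmic models. These satisfy \eqref{growth}.
\item[(b)] Over each compact domain in $X_\infty\setminus\Delta$, and for large $j$, there is a $T^2$-bundle in $X_j$ whose projection is a Gromov--Hausdorff approximation. On it, the triple of $X_j$ differs by $o(1)$ from a hyperk\"ahler triple which is invariant under the locally defined torus actions. The quotient structures converge smoothly to that of $X_\infty$.
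\end{enumerate}

\begin{prop}\label{prop-general}
If $X_\infty$ is not a flat $\mathbb T^2/\Z_2$, then after passing to a subsequence and applying hyperk\"ahler rotations, $X_j$ collapses to a base $(X_\infty,\Delta,\Lambda)$.
\end{prop}

\begin{proof}
Work with the invariant triple in (b), and let $\xi_1,\xi_2$ generate the torus action. The three forms are constant on the pair $(\xi_1,\xi_2)$. After a rotation, $\Omega(\xi_1,\xi_2)=0$ and $\omega(\xi_1,\xi_2)=\epsilon^2$, which defines $\epsilon=\epsilon_j$. The fibres and their orthogonal complements are then complex lines. If $\alpha_1,\alpha_2$ are the connection forms, we have
\[
\omega=\omega_{\rm base}+\epsilon^2\alpha_1\wedge\alpha_2,\qquad\Omega=\epsilon\,(\lambda_1\wedge\alpha_1+\lambda_2\wedge\alpha_2).
\]
Since $d\omega=0$ we get $d\alpha_k=0$, so locally $\alpha_k=d\theta_k$. Since $d\Omega=0$, the $\lambda_k$ are holomorphic $1$-forms on the base. They span a lattice $\Lambda_j$ of fixed covolume, which is similar to the lattice of the fibre.

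The ratio $\tau_j=\lambda_2/\lambda_1$ is holomorphic with values in the upper half-plane. By the Schwarz--Pick lemma, after passing to a subsequence, the shapes of the $\Lambda_j$ either stay bounded on compact sets or degenerate uniformly on them.

Suppose they degenerate. The shortest vector $\lambda^{(j)}$ of $\Lambda_j$ is then unique up to sign, and $|\lambda^{(j)}|^{-2}$ is a positive harmonic function, being a multiple of $\Im\tau_j$. Normalize it at one point and take a limit. A positive harmonic function on a punctured sphere is constant, so $X_\infty\setminus\Delta$ has a holomorphic quadratic differential of constant nonzero norm. Hence it is flat with holonomy $\pm1$, and $X_\infty=\mathbb T^2/\Z_2$. This was excluded.

So a subsequence of $\Lambda_j$ converges to a lattice $\Lambda$, and \eqref{C1} and \eqref{C2} follow from the displayed formulas. Finally, exhaust $X_\infty\setminus\Delta$ and take a diagonal sequence. Extend the projections continuously by mapping the remaining pieces of $X_j$ into the small discs around $\Delta$.
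\end{proof}

\section{Tropical curves}\label{sec-tropical}

\subsection{Potentials}
Let $\Gamma$ be a tropical curve and $U\subseteq B_0$ a disc. By balancing, there is a locally constant section $\nu$ of $\Lambda$ on $U\setminus\Gamma$ which increases by $\lambda_e$ when $e$ is crossed from right to left. We call $\nu$ an \emph{order function}, and we say that it has \emph{jumps} $\Gamma$. Regarding $\nu$ as a $(1,0)$-form with piecewise holomorphic coefficients, we have
\begin{equation}\label{dnu}
-d\nu=\mu_\Gamma .
\end{equation}
In particular $\Im\nu=d\varphi$ for a function $\varphi$, the \emph{local potential}. It is convex and piecewise affine, its slopes lie in $\Lambda$ under the identification $\lambda\mapsto\Im\lambda$, and $\Gamma$ is its corner locus. Conversely, the corner locus of such a function is a balanced graph.

For $b\in U$, let $P_b$ be the set of slopes of the affine functions supporting $\varphi$ at $b$. At a vertex this is the polygon of the introduction. On an edge it is a segment of lattice length $w_e$.

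Two tropical curves are \emph{equivalent}, $\Gamma'\sim\Gamma$, if there is a locally constant section of $\Lambda$ on $B_0\setminus(\Gamma\cup\Gamma')$ with jumps $\Gamma'-\Gamma$.

\begin{lem}\label{lem-potential}
If $\Gamma'\sim\Gamma$, then $M(\Gamma')=M(\Gamma)$ and there is $u\in L^1(B)$ with
\begin{equation}\label{poisson}
2i\,\partial\bar\partial u=\mu_{\Gamma'}-\mu_\Gamma\qquad\text{on all of }B.
\end{equation}
If $\varphi$ is a local potential of $\Gamma$, then $\varphi+u$ is a local potential of $\Gamma'$.
\end{lem}

\begin{proof}
Let $\nu$ be the section with jumps $\Gamma'-\Gamma$. By \eqref{dnu}, $-d\nu=\mu_{\Gamma'}-\mu_\Gamma$ on $B_0$. We claim that this holds across $\Delta$.

On a sector of radius $r_0$ at a point of $\Delta$, write $\nu=n_1\lambda_1+n_2\lambda_2$ in a basis satisfying \eqref{growth}. The $n_k$ are piecewise constant, and \eqref{growth} applied to their jumps gives
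\[
\int\rho_k\,|Dn_k|\le C\big(M(\Gamma)+M(\Gamma')\big)<\infty .
\]
Since $\int_0^s\rho_k\,dr\le Cs\rho_k(s)$, along almost every ray we have
\[
\int_0^{r_0}\rho_k\,|n_k|\,dr\le C|n_k(r_0)|+C\int_0^{r_0}s\,\rho_k(s)\,|\partial_sn_k| .
\]
Integrating over the angle shows that $|z|^{-1}|\nu/dz|$ is integrable near the singular point. Take cutoff functions which vanish near $\Delta$ and whose gradients are $O(|z|^{-1})$ and supported on shrinking annuli. Testing against them proves the claim.

The measure $\mu_{\Gamma'}-\mu_\Gamma$ is therefore exact. So the masses agree and \eqref{poisson} can be solved. The $(1,0)$-form $\nu-2i\partial u$ is closed, hence holomorphic on $\mathbb P^1$, hence zero. Thus $du=\Im\nu$, which gives the last statement.
\end{proof}

\subsection{Refinement}
Call an admissible curve \emph{primitive} if, for every $b\in\Gamma$, all lattice points of $P_b$ are extreme points. In that case all weights are one and $\sg(\Gamma)=b_1(\overline\Gamma)$.

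\begin{lem}\label{lem-refine}
Let $\Gamma$ be admissible, and not a closed line of weight greater than one. For small $\delta>0$ there are primitive admissible curves $\Gamma_\delta\sim\Gamma$ with
\[
b_1(\overline\Gamma_\delta)=\sg(\Gamma),\qquad\mu_{\Gamma_\delta}\to\mu_\Gamma\quad\text{as }\delta\to0 .
\]
They agree with $\Gamma$ on a fixed neighbourhood of $\Delta$.
\end{lem}

\begin{proof}
For each vertex $v\in B_0$ define a function $c$ on the lattice points of $P_v$. On the $j$-th point of a side of lattice length $w$, where $0\le j\le w$, put $c=j(w-j)$. On an interior point $m$ put $c=A-|m|^2$, for a Euclidean norm and a large constant $A$. Every lattice point then gives a vertex of the upper convex hull of the graph of $c$.

Let $\ell_m$ be the supporting function of $\varphi$ at $v$ with slope $m$. Near $v$ replace $\varphi=\max_m\ell_m$ by
\[
\varphi_\delta=\max_m\big(\ell_m+\delta c(m)\big).
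\]
The corner locus of $\varphi_\delta$ is dual to a subdivision of $P_v$ in which all lattice points are vertices. So it is connected, it satisfies the primitivity condition, and it has first Betti number $i(P_v)$.

Along an edge of weight $w$ we have $\varphi=\ell+\max(0,wx)$, with $\ell$ affine and $x$ a primitive affine function vanishing on the edge. Replace this by
\[
\varphi_\delta=\ell+\max_{0\le j\le w}\big(jx+\delta j(w-j)\big),
\]
which splits the edge into $w$ parallel edges. This formula is independent of the orientation of the edge. It agrees with the formula at $v$ at distance more than $C\delta$ from $v$, and it changes nothing when $w=1$.

Hence $h=\varphi_\delta-\varphi$ extends by zero to a global function. It is $O(\delta)$, has integral slopes, and vanishes near $\Delta$. The corner loci of the $\varphi_\delta$ form a connected curve $\Gamma_\delta$, and $2i\partial h$ has jumps $\Gamma_\delta-\Gamma$. Each vertex has added $i(P_v)$ to the first Betti number, and each edge has added $w_e-1$.
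\end{proof}

\subsection{Uniqueness through marked points}
A \emph{face} of an admissible curve is a component of $B\setminus\overline\Gamma$. Faces may contain points of $\Delta$ of any type. If $\Gamma$ is primitive of genus $\sg$, it has $\sg+1$ faces, since $\overline\Gamma$ is a connected graph in a sphere. Choose a spanning tree of the dual graph. It crosses $\sg$ edges of $\Gamma$, and we mark an interior point on each of them. Call these points $b_1,\dots,b_{\sg}$. An edge ending at a nodal point has the same face on both sides, so it is never marked.

\begin{prop}\label{prop-unique}
Let $\Gamma$ be primitive. If $\Gamma'\sim\Gamma$ and $\Gamma'$ contains $b_1,\dots,b_{\sg}$, then $\Gamma'=\Gamma$.
\end{prop}

\begin{proof}
Take $u$ from Lemma \ref{lem-potential}. The measure $\mu_\Gamma$ has bounded density along finitely many smooth arcs, so its logarithmic potential is continuous. By \eqref{poisson}, $u$ is locally a subharmonic function plus a continuous one. It is therefore upper semicontinuous on $B$, and it is continuous on $B_0$. Normalize $\max u=0$ and let $Z=\{u=0\}$. We show that $Z$ contains every face.

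\smallskip
\emph{Step 1. If $Z$ meets a face, it contains that face.} On a face $u$ is subharmonic, so this is the strong maximum principle.

\smallskip
\emph{Step 2. If $Z$ contains a point $b\in\Gamma$, it meets a face.} Near $b$ we have $\varphi'=\varphi+u\le\varphi$, with equality at $b$. Let $\ell$ be a supporting function of $\varphi'$ at $b$ with integral slope. Then $\ell$ also supports $\varphi$ at $b$. By primitivity its slope is an extreme point of $P_b$, so $\ell=\varphi$ on an open sector at $b$. On this sector $\ell\le\varphi'\le\varphi=\ell$, and $u=0$.

\smallskip
\emph{Step 3. If $Z$ contains a nodal end $p$, it contains a point of $B_0$.} Use the coordinate \eqref{nodal}, in which $\Gamma$ is a ray of the real axis. Suppose $u(\pm a)<0$ for some small $a>0$. Then there is $c>0$ with $u(\pm a+it)\le-c$ for all small $|t|$. For $t\ne0$ the segment from $-a+it$ to $a+it$ is an affine line segment, because $\Im z$ is an affine function. It misses $\Gamma$, so $u$ is convex along it, and $u\le-c$ on the whole segment. By continuity $u\le-c$ on a punctured neighbourhood of $p$. Then $u(p)=\limsup_{z\to p}u(z)\le-c$, a contradiction.

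\smallskip
\emph{Step 4. If $Z$ contains the face on one side of $b_j$, it contains the face on the other side.} By continuity $u(b_j)=0$. Near $b_j$ we have $\varphi=\max(\ell_0,\ell_1)$, and the slopes of $\ell_0,\ell_1$ are the only lattice points of $P_{b_j}$. Since $b_j\in\Gamma'$, the function $\varphi'$ has at least two supporting functions at $b_j$ with integral slope. They also support $\varphi$, so they are $\ell_0$ and $\ell_1$. Hence $\varphi'\ge\varphi$ near $b_j$, so $u=0$ there, and Step 1 applies.

\smallskip
By Steps 1--3, $Z$ contains one face. By Step 4 and the choice of the spanning tree it contains all of them. Thus $u\equiv0$.
\end{proof}

\section{Limits of special Lagrangians}\label{sec-limits}

Throughout this section $X_\epsilon$ collapses to $B$. Let $D(b,r)\subseteq B$ denote a disc for the metric $g_B$.

\subsection{Area bounds}

\begin{lem}\label{lem-area}
Let $K\subseteq B_0$ be compact. There are $c,C,r_0>0$ such that every special Lagrangian cycle $L\subseteq X_\epsilon$ has the following properties, for small $\epsilon$.
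\begin{enumerate}
\item The set $\pi_\epsilon(L)\cap K$ has Lebesgue measure at most $C\Area(L)$.
\item If $b\in K$, $C\epsilon\le r\le r_0$, and $\pi_\epsilon(L)$ meets $D(b,r/2)$, then $\mu(L)(D(b,r))\ge cr$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q\in L$ lie over a fixed compact neighbourhood of $K$. By \eqref{C1}, a neighbourhood of $q$ is uniformly bi-Lipschitz to a Euclidean ball of radius $\epsilon/4$ centred at $q$. Let $m(s)$ be the area of $L$ in the concentric ball of radius $s$. Since $L$ minimizes area, the isoperimetric inequality for its boundary slice gives $m\le C(m')^2$ almost everywhere. As $m(s)>0$ for $s>0$, we get $m(s)\ge cs^2$. So $L$ has area at least $c\epsilon^2$ within distance $C\epsilon$ of $q$.

It follows that $\pi_\epsilon(L)\cap K$ is covered by $C\epsilon^{-2}\Area(L)$ discs of radius $C\epsilon$. This proves (1).

No connected component of $L$ lies over a disc in a trivializing chart. Otherwise its class would be $nf$. It is Lagrangian, so $n=0$ by \eqref{fibre}, and it would have zero area. In the situation of (2), therefore, $\pi_\epsilon(L)$ meets every circle about $b$ of radius between $r/2$ and $r$. This gives at least $cr/\epsilon$ disjoint balls over $D(b,r)$, each containing area at least $c\epsilon^2$.
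\end{proof}

\begin{lem}\label{lem-small}
If $R_\epsilon$ are nonzero special Lagrangian cycles of area $o(\epsilon)$, then $R_\epsilon^2\le-2$ for small $\epsilon$.
\end{lem}

\begin{proof}
Otherwise $R_\epsilon^2\ge0$, since the intersection form is even. By Lemma \ref{lem-RR}(1) there is a special Lagrangian cycle in the same class through a point over a fixed $b\in B_0$. Its area is at least $c\epsilon$ by Lemma \ref{lem-area}(2), a contradiction.
\end{proof}

\subsection{The order function of a cycle}\label{sec-order}
Let $L_\epsilon$ be special Lagrangian cycles of area $O(\epsilon)$, and work in a chart $U$. For a compactly supported $1$-form $\eta$ on $U$, set
\[
T_k(\eta)=\int_{L_\epsilon}\pi_\epsilon^*\eta\wedge d\theta_k,\qquad k=1,2 .
\]
The current $T_k$ is closed. Its mass is at most $C\epsilon^{-1}\Area(L_\epsilon)\le C$ by \eqref{C1}. Hence
\[
T_k(\eta)=\int_U\eta\wedge d\nu_{\epsilon,k}
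\]
for a function $\nu_{\epsilon,k}$ of uniformly bounded variation. It is locally constant outside $\pi_\epsilon(L_\epsilon)$.

Let $\sigma$ be a path between two points $b,b'\notin\pi_\epsilon(L_\epsilon)$. Taking $\eta$ Poincar\'e dual to $\sigma$ shows that $\nu_{\epsilon,k}(b')-\nu_{\epsilon,k}(b)$ is, up to a fixed sign, the intersection number of $L_\epsilon$ with the annulus $\sigma\times\{\theta_k=0\}$. In other words, if we put
\[
\nu_\epsilon=\nu_{\epsilon,1}\lambda_1+\nu_{\epsilon,2}\lambda_2,
\]
then $\nu_\epsilon(b')-\nu_\epsilon(b)$ is the class in $\Lambda$ of the slice of $L_\epsilon$ over $\sigma$. The sign is such that a cylinder over an arc, with circle class $\lambda$, produces a jump $\lambda$ from right to left.

We can therefore normalize the $\nu_{\epsilon,k}$ to be integer-valued outside $\pi_\epsilon(L_\epsilon)$ and, by the Poincar\'e inequality, bounded in $L^1$.

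\subsection{Proof of Theorem \ref{thm-limit}}
Pass to a subsequence so that $\mu(L_\epsilon)\to\mu$ weakly and, in each chart of a countable cover, $\nu_{\epsilon,k}\to\nu_k$ in $L^1$. The limits have bounded variation. By Lemma \ref{lem-area}(1) they are integer-valued almost everywhere. Put $\nu=\nu_1\lambda_1+\nu_2\lambda_2$.

Since $\Omega_\epsilon$ restricts to the area form of $L_\epsilon$, \eqref{C2} gives, for any test function $\chi$ on $U$,
\[
\int\chi\,d\mu(L_\epsilon)=\epsilon^{-1}\int_{L_\epsilon}\chi\,\Omega_\epsilon=\sum_kT_k(\chi\lambda_k)+o(1).
\]
In the limit,
\begin{equation}\label{limit-eq}
\mu=\sum_k\lambda_k\wedge d\nu_k=-d\nu .
\end{equation}

Write $\Im\lambda_k=dx_k$, so that $x_1,x_2$ are affine coordinates and $\Re\lambda_k=-\star dx_k$. The imaginary part of \eqref{limit-eq} says that $\sum\nu_k\,dx_k=d\varphi$ for a function $\varphi$. The real part says that
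\[
\mu=\sum_{j,k}\frac{\partial^2\varphi}{\partial x_j\partial x_k}\,dx_j\wedge\star dx_k .
\]
So the trace of the Hessian of $\varphi$ against a positive definite tensor is nonnegative.

The derivative of an integer-valued function of bounded variation is concentrated on its jump set \cite{AFP}. Thus the Hessian of $\varphi$ is $(\nu^+-\nu^-)\otimes n\,\mathcal H^1$, where $n$ is the conormal to the jump set. Being symmetric, it has the form $a\,n\otimes n\,\mathcal H^1$. The trace condition gives $a\ge0$, and so $\varphi$ is convex.

A convex function is locally Lipschitz. Hence $\varphi$ has locally finitely many integral slopes, and it is locally the maximum of the corresponding supporting functions. Its corner locus is a balanced graph $\Gamma$ with order function $\nu$, and $\mu=\mu_\Gamma$ by \eqref{dnu} and \eqref{limit-eq}. The measure determines the graph and its charges, so the local graphs fit together over $B_0$.

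Every point of $\Gamma$ lies in the support of $\mu$, so it is a limit of points of $\pi_\epsilon(L_\epsilon)$. Conversely, any accumulation point in $B_0$ lies in the support of $\mu$ by Lemma \ref{lem-area}(2). \qed

\begin{lem}\label{lem-component}
Suppose $\mu(L_\epsilon)\to\mu_\Gamma$ on $B$, with $\Gamma$ nonempty and irreducible. Then $L_\epsilon=C_\epsilon+R_\epsilon$, where $C_\epsilon$ is an irreducible curve, $R_\epsilon$ is effective of area $o(\epsilon)$, and $\pi_\epsilon(R_\epsilon)$ accumulates only on $\Delta$.
\end{lem}

\begin{proof}
Fix $b\in\Gamma$, and let $C_\epsilon$ be an irreducible component of $L_\epsilon$ whose projection contains points tending to $b$. By Theorem \ref{thm-limit}, subsequential limits of $C_\epsilon$ and $R_\epsilon$ on $B_0$ are tropical curves with sum $\Gamma$. The first contains $b$, so the second is empty. Finally, $\mu_\Gamma$ has no mass on $\Delta$.
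\end{proof}

\section{Construction of special Lagrangians}\label{sec-construction}

We now prove Theorem \ref{mainthm}. A closed line of weight $w$ is $w$ times a closed line of weight one, so we may assume that Lemma \ref{lem-refine} applies to $\Gamma$. Write $\sg=\sg(\Gamma)$ and $M=M(\Gamma)$.

\subsection{The homology class}\label{sec-class}
We first move $\Gamma$ away from $\Delta$, because Definition \ref{def-collapse} says nothing about $X_\epsilon$ there. At a nodal end, choose the coordinate \eqref{nodal} so that $\Gamma$ is the positive real axis. Remove the part in $|z|<r$, and add the counterclockwise circle $|z|=r$ with charge $\tau\,dz$. Going around the circle increases $\tau\,dz$ by $dz$, so the charges balance at $z=r$. We obtain a compact $1$-cycle $\Gamma^r$ in $B_0$ with coefficients in $\Lambda$.

Let $\kappa$ be the section of $\Lambda$ which equals $\tau\,dz$ on each slit disc $\{|z|<r,\ 0<\arg z<2\pi\}$ and vanishes outside these discs. Then
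\begin{equation}\label{kappa}
\kappa\ \text{ has jumps }\ \Gamma^r-\Gamma .
\end{equation}
From now on $r$ is small and fixed.

\begin{prop}\label{prop-class}
For small $\epsilon$ there is a $2$-cycle $S_\epsilon\subseteq\pi_\epsilon^{-1}(\Gamma^r)$ lifting $\Gamma^r$, whose class $\gamma_\epsilon$ satisfies
\[
\Omega_\epsilon\cdot\gamma_\epsilon=\epsilon\,(M+o(1)),\qquad\omega_\epsilon\cdot\gamma_\epsilon=O(\epsilon^2),\qquad\gamma_\epsilon^2=2\sg-2 .
\]
\end{prop}

\begin{proof}
\emph{Periods.} Cut $\Gamma^r$ into finitely many arcs, each contained in a chart. Over an arc with charge $\lambda$, take the product of the arc with a linear circle of class $\lambda$. At each junction the boundary circles add up to zero in homology, so they bound a chain of area $O(\epsilon^2)$ in the fibre. The result is a cycle of area $O(\epsilon)$.

By \eqref{C2} its $\Omega_\epsilon$-period is $\epsilon\int_{\Gamma^r}\lambda+o(\epsilon)$. The integral is independent of $r$ because the charges are closed forms. Letting $r\to0$ shows that it equals $M$. The $\omega_\epsilon$-period is $O(\epsilon)$. Now add $n$ copies of a fibre, choosing $n\in\Z$ to minimize the absolute value of the $\omega_\epsilon$-period. By \eqref{fibre} we have $n=O(1/\epsilon)$, the new $\omega_\epsilon$-period is $O(\epsilon^2)$, and the $\Omega_\epsilon$-period changes by $o(\epsilon)$.

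\smallskip
\emph{Self-intersection.} Adding fibres does not affect $\gamma_\epsilon^2$. Let $\langle\cdot,\cdot\rangle$ be the determinant on $\Lambda$, with $\langle\lambda,\lambda'\rangle>0$ when $\Im(\lambda'/\lambda)>0$. By \eqref{C2}, $X_\epsilon$ is oriented as the product of the base and the fibre. So if two arcs with charges $\lambda,\lambda'$ cross with sign $s=\pm1$, their lifts have intersection number $-s\langle\lambda,\lambda'\rangle$. An edge of a tropical curve points in the direction conjugate to its charge. For two such edges this number is therefore $|\langle\lambda,\lambda'\rangle|$.

Displace $\Gamma^r$ by a small isotopy which is a generic affine translation near each vertex of $\Gamma$, and which slightly shrinks and turns each circle. There are three kinds of crossings.
\begin{itemize}
\item A crossing of an edge with its own copy contributes zero.
\item The crossings near a vertex $v$ contribute $2\Area(P_v)$, where a fundamental cell of $\Lambda$ has area one. This is the tropical Bernstein theorem \cite{MS}.
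\item At a nodal end, the displaced edge crosses the original circle once. Here $s=1$ and $\langle dz,\tau\,dz\rangle=1$, so the contribution is $-1$.
\end{itemize}
If $\Gamma$ is a closed line we get $\gamma_\epsilon^2=0=2\sg-2$. Otherwise let $N$ be the number of ends, $V$ the number of vertices in $B_0$, and $E$ the number of edges. The ends have weight one, so the polygons $P_v$ have $2\sum w_e-N$ boundary lattice points in total. Pick's formula gives
\begin{align*}
\gamma_\epsilon^2=\sum_v2\Area(P_v)-N&=2\sum_vi(P_v)+2\sum_ew_e-2V-2N\\
&=2\sum_vi(P_v)+2\sum_e(w_e-1)+2(E-V-N).
\end{align*}
Since $E-V-N=b_1(\overline\Gamma)-1$, this equals $2\sg-2$.
\end{proof}

\subsection{Realignment}
The period vector of $\gamma_\epsilon$ is $\epsilon\,(M+o(1),o(1),o(1))$. After a realignment we may therefore assume that
\begin{equation}\label{aligned}
\omega_\epsilon\cdot\gamma_\epsilon=\Im\Omega_\epsilon\cdot\gamma_\epsilon=0,\qquad\Re\Omega_\epsilon\cdot\gamma_\epsilon=\epsilon\,(M+o(1)).
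\end{equation}

\begin{rk}\label{rk-aligned}
In Proposition \ref{prop-elliptic}, suppose that $X$ has a section and that $[\omega_X]$ lies in the span of the section and the fibre. Then $\Omega\cdot\gamma_\epsilon=M$ exactly. Our choice of $n$ makes $\gamma_\epsilon$ orthogonal to the section, and hence to $\omega_\epsilon$. So \eqref{aligned} holds with no realignment, for all admissible curves at once. In this case Theorem \ref{mainthm}(1) also holds for finite sums of admissible curves.
\end{rk}

\subsection{Limits in the class}

\begin{prop}\label{prop-equiv}
Let $L_\epsilon$ be special Lagrangian cycles of class $\gamma_\epsilon$, and let $\Gamma'$ be a subsequential limit given by Theorem \ref{thm-limit}. Then $\Gamma'\sim\Gamma$, and along this subsequence $\mu(L_\epsilon)\to\mu_{\Gamma'}$ on all of $B$.
\end{prop}

\begin{proof}
Let $K\subseteq B_0$ be the complement of small open discs around $\Delta$. Cover $K$ by finitely many convex discs $U_j\Subset B_0$, each contained in a chart. On $U_j$ we have the order functions $\nu_{\epsilon,j}$ of $L_\epsilon$. Passing to a further subsequence, they converge in $L^1$ to an order function $\nu_j'$ of $\Gamma'$. Let $\nu_j^r$ be an order function of $\Gamma^r$ on $U_j$.

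Choose a $3$-chain $W_\epsilon$ with boundary $L_\epsilon-S_\epsilon$. For $b\in\bigcup U_j$ outside $\pi_\epsilon(L_\epsilon)\cup\Gamma^r$, the intersection of $W_\epsilon$ with the fibre over $b$ is a $1$-cycle. Let $n_\epsilon(b)\in\Lambda_b$ be its class. Slicing $W_\epsilon$ over a path shows that $n_\epsilon$ changes by the class of the slice of $L_\epsilon-S_\epsilon$. By Section \ref{sec-order}, with the appropriate overall sign for $n_\epsilon$,
\begin{equation}\label{global}
n_\epsilon=\nu_{\epsilon,j}-\nu_j^r+c_{\epsilon,j}\qquad\text{on }U_j\setminus(\pi_\epsilon(L_\epsilon)\cup\Gamma^r),
\end{equation}
for constant sections $c_{\epsilon,j}$ of $\Lambda$.

Outside $\pi_\epsilon(L_\epsilon)$, both $\nu_{\epsilon,j}$ and $\nu_j'$ take values in $\Lambda$. They therefore agree outside a set whose measure tends to zero. Fix $\epsilon$ so small that every nonempty $U_j\cap U_k$ contains a point, outside $\pi_\epsilon(L_\epsilon)\cup\Gamma^r\cup\Gamma'$, at which this agreement holds for both $j$ and $k$. By \eqref{global}, the sections
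\[
\nu_j'-\nu_j^r+c_{\epsilon,j}\qquad\text{and}\qquad\nu_k'-\nu_k^r+c_{\epsilon,k}
\]
are equal at that point. They have the same jumps and $U_j\cap U_k$ is connected, so they are equal on the overlap.

We obtain a section near $K$ with jumps $\Gamma'-\Gamma^r$. Local sections with these jumps form a locally constant sheaf on $B_0$, and $K$ is a deformation retract of $B_0$. So the section extends to $B_0$. Adding $\kappa$ from \eqref{kappa} proves that $\Gamma'\sim\Gamma$.

By Lemma \ref{lem-potential}, $\mu_{\Gamma'}$ has mass $M$. By \eqref{aligned} this is the limit of the total masses of $\mu(L_\epsilon)$. Hence no mass concentrates on $\Delta$.
\end{proof}

\subsection{Interpolation}
Let $\Gamma_\delta$ be the refinement from Lemma \ref{lem-refine}, with marked points $b_1,\dots,b_{\sg}$ as in Proposition \ref{prop-unique}. These lie in a compact subset of $B_0$ which is independent of $\delta$. Choose points $q_1,\dots,q_{\sg}\in X_\epsilon$ which are very general in the sense of Lemma \ref{lem-RR}(3), with $\pi_\epsilon(q_j)$ within distance $\epsilon$ of $b_j$.

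By Proposition \ref{prop-class}, \eqref{aligned} and Lemma \ref{lem-RR}(1), there is a special Lagrangian cycle $L_{\epsilon,\delta}$ of class $\gamma_\epsilon$ through all the $q_j$.

Fix $\delta$, and let $\Gamma'$ be any subsequential limit of $L_{\epsilon,\delta}$. It contains the points $b_j$ by Theorem \ref{thm-limit}, and $\Gamma'\sim\Gamma\sim\Gamma_\delta$ by Proposition \ref{prop-equiv}. Proposition \ref{prop-unique} gives $\Gamma'=\Gamma_\delta$. Therefore
\[
\mu(L_{\epsilon,\delta})\to\mu_{\Gamma_\delta}\qquad\text{as }\epsilon\to0 .
\]
Let $\delta=\delta(\epsilon)$ tend to zero slowly enough, and put $L_\epsilon=L_{\epsilon,\delta(\epsilon)}$. Then $\mu(L_\epsilon)\to\mu_\Gamma$ on $B$.

\subsection{Hausdorff convergence}
By Theorem \ref{thm-limit}, $\pi_\epsilon(L_\epsilon)$ converges to $\Gamma$ locally on $B_0$. It remains to exclude accumulation at a point $p\in\Delta\setminus\overline\Gamma$.

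Take a small closed disc about $p$ which is disjoint from $\overline\Gamma\cup\Gamma^r$. For small $\epsilon$ its boundary misses $\pi_\epsilon(L_\epsilon)$. The part $R_\epsilon$ of $L_\epsilon$ over this disc is then a special Lagrangian cycle of area $o(\epsilon)$. It is disjoint from $L_\epsilon-R_\epsilon$ and from $S_\epsilon$, so
\[
R_\epsilon^2=R_\epsilon\cdot L_\epsilon=R_\epsilon\cdot S_\epsilon=0 .
\]
By Lemma \ref{lem-small}, $R_\epsilon=0$. This proves Theorem \ref{mainthm}(1).

\subsection{Smoothness and genus}
Suppose now that $\Gamma$ is irreducible, and write $L_\epsilon=C_\epsilon+R_\epsilon$ as in Lemma \ref{lem-component}. For small $\epsilon$ the cycle $R_\epsilon$ is disjoint from $S_\epsilon$ and from the points $q_j$. So $R_\epsilon\cdot\gamma_\epsilon=0$, and $C_\epsilon$ contains all the $q_j$. If $R_\epsilon\ne0$, then Lemma \ref{lem-small} gives
\[
C_\epsilon^2=(\gamma_\epsilon-R_\epsilon)^2=2\sg-2+R_\epsilon^2\le2\sg-4 .
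\]
By Lemma \ref{lem-RR}(2) this means $\dim|C_\epsilon|\le\sg-1$. That is absurd if $\sg=0$, and it contradicts the choice of the $q_j$ if $\sg\ge1$.

Hence $L_\epsilon=C_\epsilon$ is irreducible with square $2\sg-2$. By Lemma \ref{lem-RR}(2), its linear system contains smooth connected curves of genus $\sg$ arbitrarily close to it. Choosing these close enough preserves the convergence to $\Gamma$. This completes the proof of Theorem \ref{mainthm}. \qed

\section{Examples}\label{sec-examples}

\subsection{Honeycombs}
Let $\zeta=e^{2\pi i/3}$. Consider the Kummer surface of $\C/i\Z[\zeta]\times\C/\Z[\zeta]$, with $\Omega=dz\wedge dw$, fibred over the first factor modulo $\pm1$. The base is a regular tetrahedron and $\Lambda=\Z[\zeta]\,dz$.

For even $N$, take the regular honeycomb whose cells are centred at the points of $\frac iN\Z[\zeta]$. Its edges are parallel to $1,\zeta,\zeta^2$, and it avoids the four fixed points. It descends to an admissible trivalent curve with weights one and $N^2$ vertices. By Theorem \ref{mainthm}, this curve is a limit of embedded special Lagrangian surfaces of genus $\frac12N^2+1$ for the metrics of Proposition \ref{prop-elliptic}.

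\subsection{Trees}
For small $a>0$, consider the elliptic $K3$ surface
\[
y^2=x^3-(1-az^8)\,x-z^2,\qquad\Omega=\frac{dz\wedge dx}{y}.
\]
Its discriminant $27z^4-4(1-az^8)^3$ has $24$ simple zeros. Four of them are $\pm c$ and $\pm ic$, where $c>0$ and $c^4$ is close to $4/27$.

For $-c<z<c$ the real points of the fibre include an oval, which shrinks to a point at $z=\pm c$. Its period $\lambda_1$ is real and nonzero along this interval. So the interval is an admissible tropical curve $\Gamma_1$. The automorphism $(x,y,z)\mapsto(-x,iy,iz)$ sends $\Omega$ to $-\Omega$. It carries $\Gamma_1$ to an admissible curve $\Gamma_2$ joining $\pm ic$, with charge $\lambda_2$.

At $z=0$ the two charges are the periods of $y^2=x^3-x$ over $[-1,0]$ and over $[0,1]$, so they form a basis of $\Lambda$. By Section \ref{sec-class}, the corresponding classes satisfy
\[
\gamma_1^2=\gamma_2^2=-2,\qquad\gamma_1\cdot\gamma_2=1 .
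\]
Adding fibres, we may take both classes orthogonal to the section.

Now deform the surface, keeping the fibration and the section. By the local Torelli theorem, $(\Omega\cdot\gamma_1)/(\Omega\cdot\gamma_2)$ is a nonconstant holomorphic function on the deformation space. It is real at our surface, so nearby its imaginary part takes both signs. Let $k\in\{1,2\}$. On a nearby surface where the ratio is not real, adjust the phase of $\Omega$ so that $\Omega\cdot(k\gamma_1+\gamma_2)>0$. Then
\[
\Im\Omega\cdot\gamma_1=t,\qquad\Im\Omega\cdot\gamma_2=-kt,
\]
where $t\ne0$ is small and its sign is at our disposal.

Let $p_j$ and $p_j'$ be the nodal points near the start and the end of $\Gamma_j$, and let $x_j=\Im\int\lambda_j$. The level lines of $x_j$ issuing from $p_j$ and from $p_j'$ run close to $\Gamma_j$. Near $z=0$, the lines from $p_1,p_2$ meet at a point $Q$, and the lines from $p_1',p_2'$ meet at a point $Q'$. We have
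\[
x_1(Q')-x_1(Q)=t,\qquad x_2(Q')-x_2(Q)=-kt .
\]
So $k\lambda_1+\lambda_2$ is real along the affine segment $QQ'$. Choose the sign of $t$ so that it is positive. We obtain a balanced trivalent tree $\Gamma$:
\[
\begin{array}{c|ccccc}
\text{edge}&p_1Q&p_2Q&QQ'&Q'p_1'&Q'p_2'\\\hline
\text{charge}&k\lambda_1&\lambda_2&k\lambda_1+\lambda_2&k\lambda_1&\lambda_2
\end{array}
\]
Its mass is $\Omega\cdot(k\gamma_1+\gamma_2)$. It is irreducible, because the balancing condition determines all the weights from the weight of $QQ'$, which is one.

For $k=1$ the tree is admissible, and Theorem \ref{mainthm} lifts it to embedded special Lagrangian spheres.

\subsection{Proof of Theorem \ref{thm-counter}}
Take $k=2$, and suppose that $L_\epsilon\to\Gamma$ after some realignment. Let $C_\epsilon$ be the irreducible component given by Lemma \ref{lem-component}. Its area is $\epsilon\,(M(\Gamma)+o(1))$. Since the realignment tends to the identity,
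\[
\Omega\cdot[C_\epsilon]\to\Omega\cdot(2\gamma_1+\gamma_2).
\]

For small $\epsilon$, the curve $C_\epsilon$ lies over a disc $D$ which contains $\overline\Gamma$ and no other singular points. The manifold $\pi^{-1}(D)$ is obtained from $D\times T^2$ by attaching four $2$-handles, two along the cycle $\lambda_1$ and two along $\lambda_2$. So its second homology is generated by $f,\gamma_1,\gamma_2$, and
\[
[C_\epsilon]=m_1\gamma_1+m_2\gamma_2+nf
\]
for integers depending on $\epsilon$. We have $\Omega\cdot f=0$, while $\Omega\cdot\gamma_1$ and $\Omega\cdot\gamma_2$ are linearly independent over $\R$. The convergence above therefore forces $(m_1,m_2)=(2,1)$ for small $\epsilon$. Then
\[
C_\epsilon^2=-8+4-2=-6,
\]
which contradicts Lemma \ref{lem-RR}(2). \qed

\end{document}
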